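\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\Rbb}{\mathbb R}
\newcommand{\dr}{\,\mathrm d}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\eps}{\epsilon}
\newcommand{\XC}{\mathcal X}
\newcommand{\YC}{\mathcal Y}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\begin{document}
\title{Fourier transform, null variety, and the regular dodecagon}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\kappa(\Omega)$ be the distance from the origin to the real zeros of the Fourier transform of the characteristic function of $\Omega$. We prove that the regular dodecagon is the unique maximiser of $\kappa$ among convex balanced planar domains of given area. This replaces the constant $1.2552\ldots$ in a theorem of Benguria, Levitin and Parnovski by the optimal one, $1.000001637\ldots$, and answers a question of Georgiev, G\'omez-Serrano, Levitin, Platt and Polterovich.
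\end{abstract}

\section{Introduction}

Let $\Omega\subset\Rbb^d$ be a bounded convex domain which is \emph{balanced}, that is, $\Omega=-\Omega$. The Fourier transform
\[
\widehat{\chi_\Omega}(\boldsymbol\xi)=\int_\Omega\cos(\boldsymbol\xi\cdot\mathbf x)\dr\mathbf x
\]
is positive near the origin. We write $\kappa(\Omega)$ for the distance from the origin to its real zero set, the \emph{null variety}, and $\Omega^*$ for the ball with the same volume as $\Omega$.

Benguria, Levitin and Parnovski \cite{BLP} related $\kappa$ to the eigenvalues of the Laplacian and conjectured that $\kappa(\Omega)\le\kappa(\Omega^*)$. Their main result \cite[Theorem 2.4]{BLP} is the planar inequality
\begin{equation}\label{eq:BLP}
\kappa(\Omega)\le C\kappa(\Omega^*),\qquad C=2j_{0,1}/j_{1,1}\approx1.2552.
\end{equation}
Georgiev, G\'omez-Serrano, Levitin, Platt and Polterovich \cite{GGLPP} recently disproved the conjecture. For $d\ge3$ they showed that no constant $C$ works. For $d=2$ they showed that the regular $2n$-gons with $n\ge6$ beat the disk, and that the dodecagon is the best of these. They asked whether it is the best of all convex balanced domains \cite[Open Problem 1.6]{GGLPP}. A maximiser was known to exist, by a result of Ryadovkin and Filonov quoted in \cite{GGLPP}, but we know of no earlier improvement of the constant in \eqref{eq:BLP}.

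The purpose of this paper is to answer that question in the affirmative. As in \cite{BLP}, we start by averaging $\widehat{\chi_\Omega}$ over a circle. We keep all its angular Fourier coefficients, as is done for regular polygons in \cite{GGLPP}. The average turns out to be essentially a cubic form in a positive measure which encodes the convexity of $\Omega$. Positivity of $\widehat{\chi_\Omega}$ forces the first five moments of this measure to be small. If they vanished, six consecutive exponentials would be orthonormal, and Bessel's inequality would show that the cubic form is largest for the dodecagon. Most of the work goes into making this argument exact. The one-sided approximation of the Poisson kernel and the Fej\'er--Riesz factorisation, which we use on the way, are classical.

Section~\ref{sec:statements} contains the statements. In Section~\ref{sec:inradius} we estimate $\kappa$ through the inradius, and Section~\ref{sec:notation} sets up the notation. The main theorem is proved in Section~\ref{sec:proof} by a sequence of Lemmas. Their proofs are collected in Section~\ref{sec:lemmas}, except for the final perturbation argument, which occupies Section~\ref{sec:local}.

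Throughout, $|\Omega|$ is the area, $j=j_{1,1}$ is the first positive zero of the Bessel function $J_1$, and $A=-J_0(j)=J_2(j)$. For a $\pi$-periodic function $f(\theta)$ we write $\av f$ for its mean, $\|f\|=\av{|f|^2}^{1/2}$ and $\widehat f(k)=\av{fz^{-k}}$, where $z=e^{2i\theta}$. The decimal constants are values of explicit functions or series, and in inequalities they are rounded in the safe direction.

\section{Statements}\label{sec:statements}

Let $P$ be a regular dodecagon centred at the origin, and put $C_*=\kappa(P)/\kappa(P^*)$. We use one result of \cite{GGLPP}, their Theorem 1.7: the zeros of $\widehat{\chi_P}$ nearest to the origin lie on the normals to the sides of $P$. Integrating along such a normal, we find $C_*=u\sqrt{3/\pi}/j$, where $u\approx3.9210935$ is the first positive root of
\[
u\sin\tfrac\pi{12}\,\sin\bigl(u\cos\tfrac\pi{12}\bigr)+\tfrac1{\sqrt3}\cos\bigl(u\sin\tfrac\pi{12}\bigr)+\tfrac2{\sqrt3}\cos\tfrac u{\sqrt2}=\sqrt3\cos\bigl(u\cos\tfrac\pi{12}\bigr).
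\]
In agreement with the table in \cite[\S1.3]{GGLPP},
\[
1.637\cdot10^{-6}<\delta:=\tfrac12(C_*^2-1)<1.638\cdot10^{-6}.
\]

\begin{thm}\label{thm:main}
If $\Omega\subset\Rbb^2$ is convex and balanced, then
\[
\kappa(\Omega)\le C_*\,\kappa(\Omega^*),
\]
with equality if and only if $\Omega$ is a regular dodecagon.
\end{thm}

The Faber--Krahn and Krahn--Szeg\H o inequalities for the Dirichlet eigenvalues, $\lambda_1|\Omega|\ge\pi j_{0,1}^2$ and $\lambda_2|\Omega|\ge2\pi j_{0,1}^2$, now give

\begin{cor}
For such domains, $\kappa(\Omega)<1.5934\sqrt{\lambda_1(\Omega)}$ and $\kappa(\Omega)<1.127\sqrt{\lambda_2(\Omega)}$.
\end{cor}

The first constant was $2$ in \cite[Theorem 2.5]{BLP}, and the disk shows that it cannot be lowered to $1.5933$. We do not settle \cite[Conjecture 2.3]{BLP}, which says that the second constant can be taken to be $1$.

Our starting point is the following strengthening of the diameter bound \cite[Theorem 4.1]{BLP}, which is credited there also to Zastavnyi.

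\begin{thm}\label{thm:inradius}
If $\Omega\subset\Rbb^2$ is convex and balanced with inradius $r_-$, then $\kappa(\Omega)\le4\pi r_-/|\Omega|$.
\end{thm}

\section{An estimate of $\kappa(\Omega)$ through the inradius}\label{sec:inradius}

\begin{proof}[Proof of Theorem~\ref{thm:inradius}]
Let $\nu(t)$ be the length of the section $\Omega\cap\{x_1=t\}$. Rotate $\Omega$ so that $\nu(0)=2r_-$, and dilate it so that $|\Omega|=2\pi\nu(0)$. We have to show that $\widehat{\chi_\Omega}(1,0)\le0$.

The function $\nu$ is even and concave on its support $[-b,b]$, so $\pi\le b\le2\pi$. On $[0,\pi]$ put $f(t)=\nu(\pi+t)+\nu(\pi-t)-\nu(0)$. This function has zero integral. It is non-increasing for $t<b-\pi$ and non-positive for $t>b-\pi$, so it changes sign at most once, from plus to minus. The cosine decreases on $[0,\pi]$, and therefore $\widehat{\chi_\Omega}(1,0)=-2\int_0^\pi f(t)\cos t\dr t\le0$.
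\end{proof}

From now on we scale $P$ so that $\kappa(P)=j$, and we assume that
\begin{equation}\label{eq:assume}
|\Omega|=|P|=\pi(1+2\delta),\qquad\kappa(\Omega)\ge j.
\end{equation}
To prove Theorem~\ref{thm:main}, we must show that $\Omega$ is a regular dodecagon.

Let $r(\theta)$ be the radial function of $\Omega$. By Theorem~\ref{thm:inradius}, $r\ge j/4$. The convex hull of the disk of radius $j/4$ and two opposite points at distance $j/(4\cos\omega)$ from the origin has area $(j/4)^2(\pi+2\tan\omega-2\omega)$. This exceeds $|\Omega|$ for $\omega=0.6985$, so $r<1.251$. Consequently,
\begin{equation}\label{eq:range0}
-0.044\le x\le0.201,\qquad\text{where }x:=1-1/r.
\end{equation}

\section{Geometric notation and the angular expansion}\label{sec:notation}

Convexity means that $(1/r)''+1/r=\av{1/r}\mu$, where $\mu$ is a probability measure on $\Rbb/\pi\mathbb Z$. Put
\[
m_k=\int z^{-k}\dr\mu,\qquad a_k=\frac{143}{4k^2-1},\qquad y_k=a_km_k,\qquad N=\frac{143}{\av{1/r}}.
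\]
The factor $143$ makes $a_6=1$. Then
\[
v:=Nx=v_0+y,\qquad v_0=N-143,\qquad y=\sum_{k\ne0}y_kz^k.
\]
We write $S=\av{v^2}$ and $t=|m_5|$, and we rotate $\Omega$ so that $m_6\ge0$. For the dodecagon with a vertex at $\theta=0$, the function $y$ is
\[
y_P=\sum_{q\ne0}a_{6q}z^{6q}=143\Bigl(1-\frac{\pi\cos(\theta-\pi/12)}{12\sin(\pi/12)}\Bigr)\qquad(0\le\theta\le\pi/6).
\]
Its moments satisfy $\av{y_P^2}<2.1629$, $T_P:=\av{y_P^3}<2.0204$ and $\av{y_P^4}<10$.

The function $s=(r^2-1)/2$ has mean $\delta$, and $s=x+\varsigma(x)x^2$ with $\varsigma(x)=\frac{3-2x}{2(1-x)^2}$. Hence
\begin{equation}\label{eq:v0}
v_0=N\delta-\av{\varsigma(x)v^2}/N.
\end{equation}
Here $\varsigma$ is increasing, and $1.41<\varsigma<2.04$ on the interval \eqref{eq:range0}.

Next, regarding $r$ as a function of $x$, define
\[
\psi(x)=\frac6{j^2}\int_1^r\Bigl(1+\frac{J_0(j\rho)}A\Bigr)\rho\dr\rho,\qquad
H_k(x)=r^3\frac{J_{2k}(jr)}{J_{2k}(j)},\qquad E_k(x)=\int_0^x(H_k-1).
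\]
Put also
\[
\Psi(v)=N^3\psi(v/N),\quad \ell_k=\frac{J_{2k}(j)}A,\quad\Lambda_k=\frac{6N^2\ell_k}{j^2},\quad p_k=H_k'(0),\quad\delta_N=\frac{6N^3\delta}{j^2}.
\]
We subtract the Fourier transform of the unit disk, which vanishes on the circle of radius $j$, and use the Jacobi--Anger expansion. By \eqref{eq:assume},
\[
g(\varphi):=\frac{3N^3}{\pi Aj^2}\,\widehat{\chi_\Omega}(-j\sin\varphi,j\cos\varphi)=\sum_{k\in\mathbb Z}c_ke^{2ik\varphi}\ge0,
\]
where
\begin{equation}\label{eq:ck}
c_0=\av{\Psi(v)}-\delta_N,\qquad c_k=\Lambda_k\bigl(y_k+N\widehat{E_k(x)}(k)\bigr)\quad(k\ge1).
\end{equation}
Positivity of $g$, and of its averages over $k$ equally spaced points, gives
\begin{equation}\label{eq:pos}
|c_k|\le c_0,\qquad2|c_k|\le c_0+2\sum_{q\ge2}|c_{qk}|.
\end{equation}

\begin{table}[ht]
\centering\small
\begin{tabular}{|c|cccccc|}\hline
$k$&1&2&3&4&5&6\\\hline
$a_k$&47.667&9.5333&4.0857&2.2698&1.4444&1\\
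$\ell_k$&1&0.63466&0.099074&0.0073690&$3.2495\cdot10^{-4}$&$9.5296\cdot10^{-6}$\\
$p_k$&1&5.303&7.873&10.148&12.313&14.423\\
$B_k$&0.51&2.66&3.96&5.11&6.2&\\\hline
\end{tabular}
\caption{Decimal values of constants. The numbers $B_k$, slightly larger than $p_k/2$, are defined by this table. Further, $\ell_7<2\cdot10^{-7}$, and $\ell_{k+1}<\ell_k/60$ for $k\ge7$.}
\end{table}

The following three Lemmas are proved in Section~\ref{sec:lemmas}.

\begin{lem}\label{lem:bessel}
Let $-0.044\le x\le X\le0.201$.

\textup{(a)} We have $\psi=x^3+\frac72x^4+\psi_5x^5$ with $\psi_5>0$. Moreover $\psi_5\le7.6,\ 8,\ 10$ for $X=0.031,\ 0.058,\ 0.201$, respectively.

\textup{(b)} We have $|E_k|\le e_kx^2$, where $e_1=0.6$ and
\[
e_k=\frac{(1-X)^{1-p_k}-1-(p_k-1)X}{(p_k-1)X^2}\qquad(k\ge2).
\]
For $k\ge2$ we also have $0<H_k\le r^{p_k}$ and $p_k<2k+3$.

\textup{(c)} For $k\le5$ write $E_k=\frac12p_k(x^2+R_k)$. Then $|R_k'|\le3\chi_kx^2$, where $(\chi_k)=(8.7,3.3,4.2,5.35,6.7)$ if $X=0.058$, and $(\chi_k)=(6.4,3.1,3.8,4.6,5.5)$ if $X=0.031$.
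\end{lem}

In particular, $|c_k|\le\Lambda_k(a_k+e_kS/N)$. We use this bound for all $k\ge6$ without further comment.

\begin{lem}\label{lem:range}
For $3\le n\le6$,
\[
-L_n-D\le y\le M_n+D,\qquad D=2.5\sum_{k=1}^{n-1}|y_k|,
\]
where $M_3=13.32$, $M_4=7.43$, $M_5=4.74$, $M_6=3.283$, $L_n=M_n$ for $n\le4$, $L_5=2.38$ and $L_6=1.647$. For $n=6$ the term $2.5|y_5|$ can be replaced by $2.29t$.
\end{lem}

Let $\|\cdot\|_\mu$ be the norm of $L^2(\mu)$, and put
\[
\eta=2|m_1|+2|m_2|+|m_3|+|m_4|,\qquad\zeta=t^2+6\sum_{k=1}^4|m_k|^2,\qquad\eps=1-m_6.
\]

\begin{lem}\label{lem:gram}
\textup{(a)} Let $I$ consist of $n\le5$ consecutive integers. Then
\[
\Bigl\|\sum_{k\in I}u_kz^k\Bigr\|_\mu^2\le(1+\eta)\sum_{k\in I}|u_k|^2,\qquad\sum_{k\in I}|m_k|^2\le1+\eta,
\]
and the terms $|m_k|$ with $k\ge n$ may be omitted from $\eta$.

\textup{(b)} Let $I_q=\{6q,\dots,6q+5\}$, $q\ge1$, and let $d_k>0$ be such that $d_k/a_k$ is non-increasing. Then both $\|\sum_{I_q}d_km_kz^k\|_\mu$ and $\sum_{I_q}d_k|m_k|^2$ are at most $d_{6q}(1+q\zeta)$.

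\textup{(c)} For $1\le k\le5$ we have $|m_{6+k}|\le2\eps+2|m_k|+|m_{6-k}|$.
\end{lem}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

We confine $\Omega$ to smaller and smaller neighbourhoods of the dodecagon. The first step is crude.

\begin{lem}\label{lem:first}
Under \eqref{eq:assume} we have $x\le0.058$, $|v|\le8.2$, $S\le6.7$, $-0.077\le v_0<0$ and $c_0<67.9$. Also $|y_1|,\dots,|y_4|$ are at most $0.038$, $0.157$, $0.27$, $0.901$, respectively.
\end{lem}

Thus $142.9<N<143$ and $\delta_N>1.95$. Next we separate the low modes. By \eqref{eq:ck} and Lemma~\ref{lem:bessel}(c), for $k\le5$,
\begin{equation}\label{eq:low}
\frac{c_k}{\Lambda_k'}=y_k+\frac{\beta_k}N\bigl(\widehat{y^2}(k)+\rho_k\bigr),\qquad\rho_k=N^2\widehat{R_k(x)}(k),
\end{equation}
where $\Lambda_k'=\Lambda_k(1+p_kv_0/N)$ and $\beta_k=p_k\Lambda_k/(2\Lambda_k')\le B_k$. Put $\xi_k=y_k$ for $k\le4$. Put $\xi_5=y_5-c_5/\Lambda_5'$ if $|c_5|\le\Lambda_5'a_5$, and $\xi_5=0$ otherwise. Define
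\begin{gather*}
h=2\re\sum_{k=1}^5\xi_kz^k,\qquad T=\av{(y-h)^3},\qquad\tau=\frac{|y_5-\xi_5|}{a_5},\\
\sigma_1^2=\sum_{k=1}^4\frac{|\xi_k|^2}{B_k},\qquad\sigma_2^2=\frac{|\xi_5|^2}{B_5},\qquad\sigma^2=\sigma_1^2+\sigma_2^2.
\end{gather*}
By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:cs}
\sum_{k=1}^4|y_k|\le3.5\sigma_1,\quad\eta\le1.17\sigma_1,\quad|t-\tau|\le1.73\sigma_2,\quad\zeta\le t^2+6\sigma_1^2,\quad|h|\le8.6\sigma.
\end{equation}
Let $c=c_0+10^{-3}$. By \eqref{eq:pos},
\begin{equation}\label{eq:tauc}
\tau\le\min(1,c/7.78),\qquad\Gamma:=\max(|c_1|,|c_2|,|c_3|,2|c_4|)\le c.
\end{equation}

The next Lemma is one of the central points. It shows that the low modes enter the third moment of $y$ with a large negative quadratic term.

\begin{lem}\label{lem:concave}
Suppose that $|\rho_k|\le\chi_kW/N$ for $k\le5$; one can always take $W=\av{|v|^3}$. Then
\[
\av{y^3}\le T+3.2\Gamma\sigma_1+\bar\sigma W-6N\sigma^2+\bigl(3\max(-y)+\max|h|\bigr)(10.22\sigma_1^2+12.4\sigma_2^2),
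\]
where $\bar\sigma=0.708\sigma_1+0.701\sigma_2\le\sigma$. If $x\le0.031$ and $N\ge142.96$, one can take $\bar\sigma=0.84\sigma$.
\end{lem}

\begin{proof}
We have $\av{y^3}=T+3\av{hy^2}-3\av{h^2y}+\av{h^3}$. The last two terms give the last term of the claim. By \eqref{eq:low},
\[
3\av{hy^2}=6\re\sum_{k=1}^5\bar\xi_k\widehat{y^2}(k)\le6\sum_{k=1}^5\Bigl(-\frac N{\beta_k}|\xi_k|^2+|\xi_k||\rho_k|\Bigr)+\sum_{k=1}^4\frac{12N}{p_k\Lambda_k}|\xi_k||c_k|.
\]
It remains to apply the Cauchy--Schwarz inequality with the weights $B_k$.
\end{proof}

To pass from $\av{y^3}$ to $c_0$, suppose that $-L\le v\le M$ and $\Psi(v)\le v^3+\gamma v^4$, where $0<L\le M$. Since $v^2\le(M-L)v+ML$, we get
\begin{equation}\label{eq:master}
c_0+\delta_N\le\alpha\bigl(\av{y^3}+3v_0S-2v_0^3\bigr)+\gamma MLS,\qquad\alpha=1+\gamma(M-L).
\end{equation}

To estimate $T$, let $\mathrm d\varpi=\frac{143}4\rho^{-3/2}(1-\rho)\dr\rho$ on $(0,1)$, so that $\int\rho^k\dr\varpi=a_k$ for $k\ge1$. Put
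\[
d_k=a_k\rho^k,\qquad V=(y_5-\xi_5)\rho^5z^5+\sum_{k\ge6}d_km_kz^k.
\]
With $f=y-h$ we have $T=6\re\sum_{k,l\ge5}\widehat f(k)\widehat f(l)\,a_{k+l}\overline{m_{k+l}}$, that is,
\begin{equation}\label{eq:T}
T=6\int\re\int V^2\dr\mu\dr\varpi.
\end{equation}
For any decomposition $V=\sum_{q\ge1}V_q$ and any $n\ge1$,
\begin{equation}\label{eq:blocks}
\re\int V^2\dr\mu\le\Bigl(\sum_pd_{np}\Bigr)\sum_q\frac{\|V_q\|_\mu^2}{d_{nq}}-2\|\im V_1\|_\mu^2.
\end{equation}
Indeed, $\re V_1^2=|V_1|^2-2(\im V_1)^2$, and the other products are estimated by the Cauchy--Schwarz inequality.

Using blocks of five frequencies, we exclude the domains which resemble the decagon.

\begin{lem}\label{lem:second}
Under \eqref{eq:assume} we have $c\le1.75$, $\tau\le0.225$ and $\sigma\le0.058$.
\end{lem}

Now let $\Delta$ be the mean of $g$ over the six points where $e^{12i\varphi}=-1$:
\[
\Delta=c_0+2\sum_{q\ge1}(-1)^q\re c_{6q}\ge0.
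\]
These points correspond to the normals to the sides of $P$, so $\Delta=0$ for $\Omega=P$. Using blocks of six frequencies, we obtain

\begin{lem}\label{lem:third}
Under \eqref{eq:assume} we have $\eps\le0.088$, $\tau\le0.082$, $\sigma\le0.028$ and $\Delta\le0.435$.
\end{lem}

The last step is a perturbation argument in this explicit neighbourhood.

\begin{lem}\label{lem:local}
Under \eqref{eq:assume} we have $y=y_P$.
\end{lem}

Thus $\Omega$ is a regular dodecagon, which finishes the proof of Theorem~\ref{thm:main}.\qed

\section{Proofs of Lemmas}\label{sec:lemmas}

\begin{proof}[Proof of Lemma~\ref{lem:bessel}]
The multiplication formula for Bessel functions reads
\begin{equation}\label{eq:mult}
J_n(jr)=r^n\sum_{i\ge0}\frac{(-js)^i}{i!}J_{n+i}(j).
\end{equation}
It gives
\begin{equation}\label{eq:psi}
\begin{split}
\psi&=s^3-s^4+0.4659s^5-0.1318s^6+0.0254s^7-\dots\\
&=x^3+\tfrac72x^4+7.216x^5+10.74x^6+11.48x^7+\dots.
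\end{split}
\end{equation}
The terms of the first series decrease rapidly, and truncating it reduces (a) to inequalities between rational functions of $x$. The maxima of $\psi_5$ on the three intervals are about $7.56$, $7.88$ and $9.86$. We also note that $|\psi|\le0.24$ on the complex circle $|x|=0.3$. Hence the $n$th coefficient of the second series is at most $0.24\cdot0.3^{-n}$ in modulus.

Let $u=jr\in[3.67,4.8]$, $n=2k\ge4$ and $Q=uJ_n'(u)/J_n(u)$. On this interval $Q$ decreases and $0<Q<n$. So $H_k$ increases and $\log H_k$ is concave in $\log r$, which gives $E_k\ge0$ and $H_k\le r^{p_k}$. By Bessel's equation,
\[
E_k''=rH_k(Q+3),\qquad E_k'''=r^2H_k(7Q+12+n^2-u^2).
\]
The last bracket lies between $0$ and $n^2+7n$. Therefore $E_k/x^2$ increases, and (b) follows. Taylor's formula gives (c) with
\[
\chi_k=\frac{n^2+7n}{3p_k}\Bigl(\frac23+\frac13(1-X)^{-p_k-2}\Bigr).
\]
For $k=1$, the function $E_1'''=r^5\bigl(7uJ_1(u)-(u^2-2)J_2(u)\bigr)/A$ is negative. Its modulus is at most $19$ for $x\le0.031$ and at most $26$ for $x\le0.058$. The ratio $E_1/x^2$ decreases from about $0.58$ to about $-0.35$.
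\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:range}]
Let $\mathcal P_\rho=\sum_k\rho^{|k|}z^k$ be the Poisson kernel, so that $y=\int(\mathcal P_\rho*\mu-1)\dr\varpi$. We have
\[
\mathcal P_\rho\,|1-\rho^nz^n|^2=\sum_{|k|<n}(\rho^{|k|}-\rho^{2n-|k|})z^k.
\]
Hence $\mathcal P_\rho$ lies between this polynomial divided by $(1+\rho^n)^2$ and the same polynomial divided by $(1-\rho^n)^2$. Convolve with $\mu$ and integrate in $\varpi$. This gives
\[
-2\sum_{q\ge1}(-1)^{q-1}a_{nq}-\sum_{k=1}^{n-1}b_{n,k}|m_k|\le y\le2\sum_{q\ge1}a_{nq}+\sum_{k=1}^{n-1}b_{n,k}|m_k|,
\]
where $b_{n,k}=2\sum_{q\ge1}q(a_{nq-n+k}-a_{nq+n-k})$. Summing these series gives $b_{n,k}<2.5a_k$ for $3\le n\le6$, and $b_{6,5}<2.29$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:gram}]
The Gram matrix $G$ of consecutive powers of $z$ in $L^2(\mu)$ has ones on the diagonal and entries of modulus $|m_k|$ at distance $k$ from it. In (a) its absolute row sums are at most $1+\eta$. This proves the first inequality, and the second is the dual one applied to the function $1$.

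In (b), both quantities are bounded by the norm of the operator $\sum d_k(\cdot,z^k)_\mu z^k$. That norm equals $\|\mathsf D^{1/2}G\mathsf D^{1/2}\|$, where $\mathsf D=\operatorname{diag}(d_k)$. Use
\[
2|m_ku_iu_{i+k}|\le\omega_k^{-1}|m_k|^2|u_i|^2+\omega_k|u_{i+k}|^2,\qquad\omega_1=\dots=\omega_4=\frac1{6q},\quad\omega_5=\frac1q.
\]
We get $G\le\operatorname{diag}\bigl(1+q\zeta+\frac i{3q}\bigr)_{i=0}^5$. Since $d_{6q}/d_{6q+i}\ge1+\frac i{3q}$, it follows that $G\le(1+q\zeta)d_{6q}\mathsf D^{-1}$.

Finally, (c) follows from $m_{k+6}-2m_k+m_{k-6}=-2\int z^{-k}(1-\re z^6)\dr\mu$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:first}]
Suppose that $x\le X$, and put $K_0=2.447X(1+3.5X+10X^2)$. Then $\frac{j^2}6\psi\le K_0x^2$. For $X=0.201$ the inequality $c_0\ge0$ gives $\delta\le1.04\av{x^2}$. Hence $-2.04S/N\le v_0<0$ by \eqref{eq:v0}. Together with \eqref{eq:range0} this gives $\av{x^2}\le0.044\cdot0.201$, so $S\le181$ and $N\ge140$.

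By \eqref{eq:ck} and \eqref{eq:pos} we have $|y_k|\le K_k\max(S,1)/N$, where
\[
K_k=\frac{K_0}{\ell_k}+e_k\quad(k=1,2),\qquad K_k=\frac{K_0}{2\ell_k}+e_k+0.02\quad(k=3,4).
\]
The term $0.02$ covers the tail in \eqref{eq:pos}. Ap\-ply\-ing Lemma~\ref{lem:gram}(a) to blocks of length $n$, we get
\begin{equation}\label{eq:Sn}
S\le v_0^2+2\sum_{k=1}^{n-1}|y_k|^2+2\Bigl(1-\frac{a_{n+1}^2}{a_n^2}\Bigr)|y_n|^2+(1+\eta)S_n.
\end{equation}
Here the terms with $k\ge n$ are omitted from $\eta$, and $S_n=2a_{n+1}^2+2\sum_{q\ge2}a_{nq}^2$ is at most $46.9$, $12.94$, $5.01$, $2.34$ for $n=2,3,4,5$.

For $n\le4$, inserting the bounds for $v_0$ and $y_k$ turns \eqref{eq:Sn} into a quadratic inequality for $\max(S,1)$. If the current bound for $S$ is below the larger root, then $S$ is at most the smaller root. This improves the bound for $N=143+v_0$, and Lemma~\ref{lem:range} with $n+1$ gives a new $X$. Table~\ref{tab:iter} records six such steps.

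\begin{table}[ht]
\centering\small
\begin{tabular}{|c|c|c|l|c|c|c|}\hline
$n$&$X$&$N\ge$&$K_1,\dots,K_n$&larger root $>$&new $S\le$&new $X$\\\hline
2&0.201&140&1.64, 6.03&210&62&0.153\\
3&0.153&142&1.27, 4.88, 10.09&74&17.8&0.088\\
3&0.088&142.7&0.90, 3.72, 6.77&170&15.2&0.074\\
4&0.074&142.7&0.84, 3.51, 6.22, 23.1&17&8&0.067\\
4&0.067&142.7&0.81, 3.42, 5.96, 21&22&7.2&0.061\\
4&0.061&142.7&0.79, 3.34, 5.74, 19.2&28&6.7&0.058\\\hline
\end{tabular}
\caption{The iteration in the proof of Lemma~\ref{lem:first}.}\label{tab:iter}
\end{table}

The last row gives $|v|\le8.2$. Since now $\varsigma\le1.63$, it gives $v_0\ge-0.077$ and the bounds for $y_k$. Finally $c_0\le\av{\Psi(v)}\le1.23\cdot8.2\cdot6.7<67.9$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:second}]
Split $V$ into the blocks $5q\le k<5q+5$, and use \eqref{eq:blocks} with $n=5$. By Lemma~\ref{lem:gram}(a),
\[
\|V_1\|_\mu^2\le(1+\eta)\bigl(d_5^2\tau^2+d_6^2(1+\eta-t^2)\bigr),\qquad\|V_q\|_\mu\le(1+\eta)d_{5q}\quad(q\ge2).
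\]
Integrating in $\varpi$, we get $T\le(1+\eta)\bigl(5.2\tau^2+1.77(1+\eta-t^2)\bigr)+0.88(1+\eta)^2$. By \eqref{eq:cs}, and by \eqref{eq:Sn} with $n=5$,
\begin{align}
T&\le2.65+3.43\tau^2+(6.21+4.02\tau^2)\sigma_1+6.13\tau\sigma_2+3.63\sigma_1^2+7.2\tau\sigma_1\sigma_2,\label{eq:T5}\\
S&\le2.346+2.174t^2+2.74\sigma_1+10.3\sigma_1^2.\label{eq:S5}
\end{align}
In \eqref{eq:master} we can take $\gamma=0.02774$, and $3v_0S-2v_0^3\le0.006-0.0295S^2$ by \eqref{eq:v0}. We apply \eqref{eq:master} twice.

\emph{Step 1.} Lemma~\ref{lem:first} and \eqref{eq:low} give $\sigma_1\le0.44$, $|\xi_5|\le0.41$ and $3\max(-y)+\max|h|\le21$. Also $S\le\min(6.7,\,4.53+7.3\sigma_1)$. By Lemma~\ref{lem:range} with $n=5$, we can take $M=4.74+8.75\sigma_1$ and $L=2.46+8.75\sigma_1$. Then $\alpha\le1.0633$, and
\[
W\le MS\le21.5+93.3\sigma_1,\qquad\gamma MLS-0.0295\alpha S^2\le0.836+7.92\sigma_1+27\sigma_1^2.
\]
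Lemma~\ref{lem:concave} and \eqref{eq:T5} now give
\begin{equation}\label{eq:step1}
c\le1.72+3.65\tau^2+(30.8+4.3\tau^2+3.41c)\sigma_1+(16.3+6.6\tau)\sigma_2-550\sigma^2.
\end{equation}
Maximise the right-hand side over $\sigma_1,\sigma_2$, and put $\tau=\min(1,c/7.78)$. The resulting function of $c$ is convex on $[3.55,7.78]$ and on $[7.78,68]$. At $c=3.55$, $7.78$, $68$ it is less than $3.53$, $7.34$, $39$, respectively. Hence $c<3.55$ and $\tau<0.46$, and then \eqref{eq:step1} gives $\sigma\le0.115$.

\emph{Step 2.} Lemma~\ref{lem:range} with $n=6$ now applies with
\begin{equation}\label{eq:D}
D=2.29\tau+9.61\sigma.
\end{equation}
Take $M=3.29+D$ and $L=1.73+D$, so that $\alpha\le1.0433$. From \eqref{eq:T5} and \eqref{eq:S5},
\[
T\le2.65+3.43\tau^2+7.6\sigma+5.3\sigma^2,\qquad S\le2.35+2.18\tau^2+5.7\sigma\le3.48.
\]
The last two terms in Lemma~\ref{lem:concave} add up to at most $-703\sigma^2$. Using $W\le MS$ and $0.0295\alpha S^2\ge0.1446S-0.17$, we obtain
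\begin{equation}\label{eq:step2}
c\le1.024+0.75\tau+4.34\tau^2+(19.3+17.1\tau+3.34c)\sigma-647\sigma^2.
\end{equation}
Maximise over $\sigma$ and put $\tau=c/7.78$. We get a convex function of $c$, which is less than $1.74$ at $c=1.75$ and less than $2.9$ at $c=3.55$. Hence $c<1.75$ and $\tau\le0.225$. The terms on the right of \eqref{eq:step2} which contain $\tau$ or $c$ add up to at most $c$. So $647\sigma^2\le1.024+19.3\sigma$, and $\sigma\le0.058$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:third}]
By Lemma~\ref{lem:second} and \eqref{eq:D}, we have $t\le0.326$, $\zeta\le0.116$, $D\le1.073$ and $-0.02\le x\le0.031$. On this interval $1.46\le\varsigma\le1.57$. Lemma~\ref{lem:gram}(b) with $d_k=a_k^2$ gives
\[
S\le v_0^2+10.22\sigma_1^2+2a_5^2t^2+\av{y_P^2}+2.4\zeta\le2.9.
\]
Hence $v_0\ge-0.032$, $N\ge142.96$, $|c_5|\ge3.9\tau$, and
\begin{equation}\label{eq:S6}
S\le2.164+6.6\tau^2+22.8\tau\sigma+24.7\sigma^2\le2.164+2.82\tau+1.44\sigma.
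\end{equation}

\emph{Step 1: the cubic form.} Let $V_q$, $q\ge2$, be the part of $V$ with frequencies in $I_q$. Let $V_1=d_6m_6z^6+Y$ be the part with $5\le k\le11$. Put
\[
\Pi=0.59|m_7|^2+0.264|m_8|^2+0.13|m_9|^2+0.069|m_{10}|^2+0.039|m_{11}|^2,
\]
whose coefficients bound $6a_k^2a_{2k}$. Expand the inner products, and apply Lemma~\ref{lem:gram}(a) to the frequencies $7,\dots,11$. We find $12\int|(d_6m_6z^6,Y)_\mu|\dr\varpi\le\XC$ and $6\int\|Y\|_\mu^2\dr\varpi\le\YC$, where
\begin{align*}
\XC&=m_6\bigl(0.44t|m_{11}|+0.76\sigma_1\max_{7\le k\le10}|m_k|+0.08\tau\sigma_1\bigr),\\
\YC&=4.49\tau^2+(1+\eta)\Pi+\tau\bigl(0.72m_6|m_{11}|+0.99t|m_{10}|+1.81\sigma_1\bigr).
\end{align*}
These estimates are termwise, and involve only the powers $\rho^n$ with $n\le22$. For such $n$ we have $\sum_pa_{6p}a_{6p+n-6}\le1.25a_n$. So the weight $\sum_pd_{6p}/d_6$ in \eqref{eq:blocks} costs at most a factor $1.25$.

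The numbers $w_q=6a_{6q}\sum_pa_{6p}a_{6p+6q}$ satisfy
\[
\sum_{q\ge1}w_q=T_P,\qquad w_1>1.7285,\qquad\sum_{q\ge2}qw_q<0.8,\qquad\sum_{q\ge2}q^2w_q<3.4.
\]
By \eqref{eq:T}, \eqref{eq:blocks} with $n=6$, and Lemma~\ref{lem:gram}(b),
\begin{equation}\label{eq:T6}
T-T_P\le-1.7285(2\eps-\eps^2)+1.25(\XC+\YC)+1.6\zeta+3.4\zeta^2-12\int\|\im V_1\|_\mu^2\dr\varpi.
\end{equation}
By Lemma~\ref{lem:gram}(c), the moduli $|m_7|,\dots,|m_{11}|$ exceed $2\eps$ by at most
\begin{equation}\label{eq:alias}
t+0.03\sigma_1,\quad1.06\sigma_1,\quad1.47\sigma_1,\quad2\sigma_1,\quad2t+0.015\sigma_1,
\end{equation}
respectively. For $\eps\le0.3$ this gives, with \eqref{eq:cs},
\begin{equation}\label{eq:XY}
\begin{split}
\XC&\le\eps(0.88\tau+2.2\sigma)+0.88\tau^2+3.2\tau\sigma+3\sigma^2,\\
\YC&\le4.37\eps^2+\eps(4.12\tau+6.2\sigma)+7.3\tau^2+7.3\tau\sigma+3.2\sigma^2.
\end{split}
\end{equation}
For $\eps\ge0.3$ we use instead $\Pi\le0.59(1+\eta-m_6^2)+0.039$, which gives
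\begin{equation}\label{eq:XYfar}
\XC+\YC\le0.59(2\eps-\eps^2)+0.04+0.82\tau+2.1\sigma+5.5\tau^2+2.6\tau\sigma+\sigma^2.
\end{equation}

\emph{Step 2: $\Delta$ controls the low modes.} Regard $g$ as a series in $Z=e^{2i\varphi}$, and let $\omega=-Z^6$. For $l=6q+k\ge7$, $0\le k\le5$, we have $Z^l=(-1)^qZ^k\omega^q$ and
\[
|\omega^q-(q+1)+q\bar\omega|\le\tfrac12q(q+1)|1-\omega|^2.
\]
Replace $\omega^q$ by $q+1-q\bar\omega$ in these terms, do the same in their conjugates, and add $|1-\omega|^2\sum_{l\ge7}q(q+1)|c_l|$. We obtain a trigonometric polynomial $\tilde g\ge g$ of degree at most six, which equals $g$ where $\omega=1$. Its coefficients satisfy
\[
\tilde c_0-2\re\tilde c_6=\Delta,\qquad2|\tilde c_6|\le0.2,\qquad|c_5-\tilde c_5|\le0.002.
\]
By the Fej\'er--Riesz theorem, $\tilde g=|\sum_{i=0}^6u_iZ^i|^2$, so $\Delta=|u_0-u_6|^2+\sum_{i=1}^5|u_i|^2$. Therefore
\begin{equation}\label{eq:FR}
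|\tilde c_k|^2\le2\Delta(\Delta+0.2)\quad(1\le k\le5),\qquad2\lambda|\tilde c_5|\le\Delta+0.2\lambda^2\quad(0\le\lambda\le1).
\end{equation}
The first inequality follows by treating the term $u_k\bar u_0$ of $\tilde c_k$ separately from the others. For the second, bound its left-hand side by $\lambda^2(|u_0|^2+|u_6|^2)+|u_1|^2+|u_5|^2$.

Put $\tau_0=\min(\tau,|\tilde c_5|/3.9)$. Then $\tau\le\tau_0+0.0006$, and
\begin{equation}\label{eq:pen}
\Delta\ge F(\tau_0):=\begin{cases}76\tau_0^2,&\tau_0\le0.051,\\7.8\tau_0-0.2,&\tau_0>0.051.\end{cases}
\end{equation}

\emph{Step 3: conclusion.} In \eqref{eq:master} take $\gamma=0.02614$, $M=3.283+D$ and $L=1.68+D$, so that $\alpha=1.0419\ldots$. We have
\[
\delta_N\ge1.9546,\qquad3\alpha v_0S\le0.00074S-0.03191S^2,\qquad2\re c_6\ge0.15918m_6-0.00951S.
\]
The terms with $S$ which do not involve $D$ or $\sigma$ add up to at most $0.187$. The last two terms in Lemma~\ref{lem:concave} add up to at most $-750\sigma^2$. Since $\Gamma\le\Delta+0.19$ and $\Delta\le1.78$, we have $3.2\alpha\Gamma\sigma\le0.634\sigma+0.1\Delta+50\sigma^2$. With $W\le MS$, $\bar\sigma=0.84\sigma$ and \eqref{eq:S6}, we arrive at
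\[
0.9\Delta\le0.179+0.16\eps+\alpha(T-T_P)+0.65\tau+9.6\sigma+1.24\tau^2+21.2\tau\sigma-694\sigma^2.
\]
Insert \eqref{eq:T6} without its last term, and then \eqref{eq:XY} or \eqref{eq:XYfar}. With $\eps'=\min(\eps,0.3)$, both cases give
\begin{equation}\label{eq:far}
0.9\Delta+3.44\eps'-7.5\eps'^2\le0.179+(0.65+6.6\eps')\tau+(9.6+11\eps')\sigma+14\tau^2+43\tau\sigma-670\sigma^2.
\end{equation}

For $\eps'=0.088$, the maximum of the right-hand side over $\sigma$ is at most $0.222+1.6\tau_0+14.7\tau_0^2$. For $\eps'=0.3$ it is at most $0.244+3.07\tau_0+14.7\tau_0^2$. After subtracting $0.9F(\tau_0)$, these are less than $0.235$ and $0.29$ on $[0,0.225]$. But $3.44\eps'-7.5\eps'^2$ exceeds $0.244$ and $0.35$, respectively. So \eqref{eq:far} fails at these two values of $\eps'$, and by concavity it fails between them. Hence $\eps<0.088$.

The terms with $\eps'$ can now be dropped from both sides of \eqref{eq:far}. Maximising over $\sigma$, we get $0.9\Delta\le0.2134+0.958\tau+14.7\tau^2$. By \eqref{eq:pen} this forces $\tau\le0.082$ and $\Delta\le0.435$. Finally, \eqref{eq:far} and \eqref{eq:pen} give $670\sigma^2\le0.25+9.6\sigma$, so $\sigma\le0.028$.
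\end{proof}

\section{Perturbations of the dodecagon}\label{sec:local}

In this Section we prove Lemma~\ref{lem:local}. By Lemma~\ref{lem:third}, \eqref{eq:D}, \eqref{eq:S6}, \eqref{eq:v0} and the inequality $S\ge2m_6^2$,
\[
-2.11\le y\le3.74,\qquad S\le2.29,\qquad-0.025\le v_0\le-0.0167,\qquad\zeta\le0.02.
\]
Put $w=y-y_P$, $v_P=v_0+y_P$ and $\eps_q=1-\re m_{6q}=\frac12\|z^{6q}-1\|_\mu^2$, so that $\eps_1=\eps$. The triangle inequality gives $\eps_q\le q^2\eps$ and
\begin{equation}\label{eq:epsq}
\eps_q\le\tfrac14q^2\eps_2\quad(q\text{ even}),\qquad\eps_q\le q\eps+\tfrac14q(q-1)\eps_2\quad(q\text{ odd}).
\end{equation}

\medskip\noindent\emph{Step 1: an identity for $\Delta$.} Keep $N$ fixed. Regarding $s$ as a function of $v$, put
\[
\mathsf s(v)=\frac{6N^3s}{j^2},\qquad\Xi(v,\theta)=2\sum_{q\ge1}(-1)^q\Lambda_{6q}\bigl(v+NE_{6q}(v/N)\bigr)\cos12q\theta.
\]
Then $\Delta=\av{\Psi+\Xi-\mathsf s}$. The same expression vanishes for $P$, and $\av{\mathsf s}$ is the same for $P$ and $\Omega$. The function $v_P$ describes a dilate of $P$. Apply Cauchy's mean value theorem to $\av{\Psi+\Xi}$ and $\av{\mathsf s}$ along the dilates of $P$. We get
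\begin{equation}\label{eq:ident}
\Delta=\av{\Phi(v,\theta)-\Phi(v_P,\theta)},\qquad\Phi=\Psi+\Xi-\vartheta\mathsf s,
\end{equation}
where $\vartheta$ is the value of $\av{\Psi'+\partial_v\Xi}/\av{\mathsf s'}$ on an intermediate dilate. On such a dilate $\av{x^2}$ lies between $1.057\cdot10^{-4}$ and $1.06\cdot10^{-4}$. So \eqref{eq:psi} gives $7\cdot10^{-4}\le\vartheta\le9\cdot10^{-4}$.

Write $\Phi(v_0+y,\theta)=1.09y^3+R(y,\theta)$. By \eqref{eq:psi} and the bound for its coefficients, $\Psi''\le6v+0.294v^2+0.0077v_+^3$. Also $\vartheta\mathsf s''\ge0.112$ and $|\partial_v^2\Xi|\le0.026$. Hence
\[
\partial_y^2R\le0.294\max\bigl(y^2,(y-0.025)^2\bigr)+0.0077y_+^3-0.54y-0.186.
\]
The right-hand side is convex. It is at most $1.53$ on the range $[-1.647,3.283]$ of $y_P$, and at most $2.32$ on the range of $y$. Since $1.53/3+2.32/6<0.9$, Taylor's formula gives
\begin{equation}\label{eq:taylor}
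\Delta\le1.09\bigl(\av{y^3}-T_P\bigr)+\av{\phi w}+0.9\|w\|^2,\qquad\phi=\partial_yR(y_P,\theta).
\end{equation}

\medskip\noindent\emph{Step 2: the linear term.} The function $\phi$ is even and $\pi/6$-periodic, so
\[
\av{\phi w}=-2\sum_{q\ge1}a_{6q}\widehat\phi(6q)\eps_q.
\]
Up to a constant, $\phi=\phi_0+\phi_1$, where
\[
\phi_0=-\gamma_1y_P-\gamma_2y_P^2+\gamma_3y_P^3+\gamma_4y_P^4,\qquad\gamma_1\le0.31,\quad\gamma_2\le0.28,\quad\gamma_3\ge0.0976,\quad\gamma_4\ge0.
\]
Here $\phi_1$ consists of $\partial_v\Xi$ and the Taylor terms of $\Psi'-\vartheta\mathsf s'$ of degree at least five in $v$.

We estimate $\phi_1$ in the Wiener norm, the sum of the moduli of the Fourier coefficients. This norm is submultiplicative, and for $v_P/N$ it is at most $0.02314$. By \eqref{eq:mult} and \eqref{eq:psi}, the norm of $\phi_1$ is at most $0.23+0.015$. Since $a_{6q}\eps_q\le\eps$, we get $\av{\phi_1w}\le0.245\eps$.

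To treat $\phi_0$, compare $y_P$ with the piecewise quadratic function $\mathcal B=\sum_{q\ne0}q^{-2}z^{6q}$. We have $\frac{143}{144}\le q^2a_{6q}\le1$, and
\[
\widehat{\mathcal B^2}(6q)=\frac{2\pi^2}{3q^2}-\frac6{q^4},\qquad\widehat{\mathcal B^3}(6q)=\frac{\pi^4}{3q^2}-\frac{12\pi^2}{q^4}+\frac{90}{q^6}.
\]
Hence $\widehat{\phi_0}(6q)\ge0.0955\,\widehat{\mathcal B^3}(6q)-0.28\,\widehat{\mathcal B^2}(6q)-0.31q^{-2}$. This is at least $-0.0875$, $-0.2306$, $-0.002$, $0.0237$ for $q=1,2,3,4$, and at least $0.576q^{-2}$ for $q\ge5$. With \eqref{eq:epsq} we obtain
\begin{equation}\label{eq:linear}
\av{\phi w}+4\sum_{q\ge2}a_{6q}^2\eps_q\le0.61\eps+0.632\eps_2.
\end{equation}

\medskip\noindent\emph{Step 3: the quadratic term.} By Lemma~\ref{lem:gram}(b), for $q\ge2$,
\[
\sum_{k\in I_q}|\widehat w(k)|^2=\sum_{k\in I_q}a_k^2|m_k|^2+a_{6q}^2(2\eps_q-1)\le a_{6q}^2(2\eps_q+q\zeta).
\]
For the frequencies below $12$ we use \eqref{eq:cs} and \eqref{eq:alias}. Altogether,
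\begin{equation}\label{eq:w}
\|w\|^2\le12.12\eps^2+\eps(5.71\tau+12.3\sigma)+6.4\tau^2+22.2\tau\sigma+19.2\sigma^2+4\sum_{q\ge2}a_{6q}^2\eps_q.
\end{equation}

\medskip\noindent\emph{Step 4: the cubic term.} We now keep the last term of \eqref{eq:T6}. Since $\|\im z^6\|_\mu^2=\eps_2/2$,
\[
\|\im V_1\|_\mu^2\ge0.47\,d_6^2m_6^2\,\frac{\eps_2}2-\frac{0.47}{0.53}\|Y\|_\mu^2.
\]
As $m_6\ge0.912$, it follows that
\begin{equation}\label{eq:T7}
T-T_P\le-1.7285(2\eps-\eps^2)+1.25\XC+3.03\YC+1.67\zeta-0.58\eps_2.
\end{equation}

If $k$ is not a multiple of $6$, the $k$th Fourier coefficient of any function of $v_P$ vanishes. We use this twice. First, it shows that in Lemma~\ref{lem:concave} we can take
\[
W=\av{(v^2+vv_P+v_P^2)|w|}\le13.22\|w\|.
\]
Here we used $\av{v^4}\le3.74^2S$ and $\av{v_P^4}\le3.26^2$. Secondly, it gives $|c_l|\le1.027^{2l+3}\Lambda_l\|w\|$ when $6\nmid l$. Hence $|c_k-\tilde c_k|\le0.009\|w\|$ for $1\le k\le5$, and, since only $l\equiv\pm1\pmod6$ affect $\tilde c_5$,
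\begin{equation}\label{eq:tau0}
\tau\le\tau_0+0.0007\|w\|.
\end{equation}
By \eqref{eq:FR}, $\Gamma\le2.254\sqrt\Delta+0.018\|w\|$. The last two terms in Lemma~\ref{lem:concave} now add up to at most $-776.2\sigma^2$. Therefore
\begin{equation}\label{eq:y3}
\begin{split}
1.09\bigl(\av{y^3}-T\bigr)&\le7.87\sigma\sqrt\Delta+12.2\sigma\|w\|-846\sigma^2\\
&\le0.1\Delta+0.095\|w\|^2-299\sigma^2.
\end{split}
\end{equation}

\medskip\noindent\emph{Step 5: conclusion.} By \eqref{eq:taylor} and \eqref{eq:y3},
\[
0.9\Delta+0.005\|w\|^2\le1.09(T-T_P)+\av{\phi w}+\|w\|^2-299\sigma^2.
\]
Insert \eqref{eq:linear}, \eqref{eq:w}, \eqref{eq:T7} and \eqref{eq:XY}. The coefficient of $\eps_2$ is negative, and we drop that term. This leaves
\begin{align*}
0.9\Delta+0.005\|w\|^2&\le-3.15\eps+28.5\eps^2+20.6\eps\tau+33.6\tau^2+(35.8\eps+57\tau)\sigma-254\sigma^2\\
&\le-3.15\eps+29.8\eps^2+24.7\eps\tau+36.8\tau^2.
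\end{align*}
By \eqref{eq:tau0}, Young's inequality and \eqref{eq:pen},
\[
0.0009\|w\|^2\le-3.15\eps+29.9\eps^2+24.9\eps\tau_0+37\tau_0^2-0.9F(\tau_0).
\]
If $\tau_0\le0.051$, the right-hand side is at most $-3.15\eps+34.9\eps^2$. This is non-positive, because $\eps\le0.088$. On the rectangle $0\le\eps\le0.088$, $0.051\le\tau_0\le0.082$, with $F(\tau_0)=7.8\tau_0-0.2$, the right-hand side is convex in each variable and negative at the four corners. Hence it is negative throughout. We conclude that $w=0$, which proves Lemma~\ref{lem:local}.\qed

\end{document}
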